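\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Xh}{\widehat X}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}[section]

\begin{document}

\begin{center}
{\LARGE Elementary Classification and Resolution\\[1ex]
of Hyperconifold Singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
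Davies showed that the $\IZ_n$-hyperconifold singularities correspond, with one
exception, to three-dimensional lens spaces. This paper gives a simpler proof,
based on the fact that every complex plane through the origin contains a line of
the conifold. One short argument produces both the lens spaces and the exception,
and it applies to all finite groups, cyclic or not.

A simpler proof is also given of the existence of projective crepant resolutions.
Each toric $\IZ_n$-hyperconifold is resolved by blowing up one explicit ideal. This
ideal vanishes only at the singular point, so the same blow-up can be performed in
any projective threefold containing the singularity.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction and motivation} \label{sec:intro}

Many Calabi--Yau threefolds are quotients of other Calabi--Yau threefolds by free
actions of finite groups. At special values of the moduli the action can acquire a
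fixed point, which is typically a node of the covering space. The image of this node
is a hyperconifold singularity, and resolving it leads to a Calabi--Yau manifold with
different topology \cite{Davies09,Davies11,Davies13}.

\begin{example}[The quintic \cite{Davies09}] \label{ex:quintic}
Let $\IZ_5$ act on $\IP^4$ with weights $(0,1,2,3,4)$. Near the fixed point
$[1:0:0:0:0]$, a general invariant quintic through that point has leading terms
$y_1y_4-y_2y_3$, after rescaling the affine coordinates. The quotient therefore
contains a node divided by $\IZ_5$, acting with weights $(1,2,3,4)$.
\end{example}

Write $\cC$ for the conifold, the cone $y_1y_4-y_2y_3=0$ in $\IC^4$.

\begin{definition}
A \emph{$G$-hyperconifold} is a Gorenstein quotient $\cC/G$, where $G$ is a
non-trivial finite group of automorphisms acting freely on
$\cC\setminus\{0\}$.\footnote{This freeness is part of the definition in
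\cite{Davies09}, and is the meaning given to the word `isolated' in the proof of
\cite[Theorem~3.1]{Davies13}. It cannot be omitted. In the coordinates $x_i$ of
Section~\ref{sec:conifold}, the quotient by $e^{2\pi\ii/3}\diag(1,1,1,-1)$ is the
isolated Gorenstein singularity $\IC^3/\IZ_3$, whose link is covered by $S^5$ rather
than $S^3\times S^2$.}
\end{definition}

The main theorem of \cite{Davies13} classifies these singularities for cyclic $G$
(Theorem~3.1 and Lemma~A.1 there). They form a family $\cC_{n,k}$, indexed by the lens
spaces, together with one exceptional $\IZ_4$ quotient. The other principal result of
that paper is that the $\cC_{n,k}$ have projective crepant resolutions, both on their
own and inside compact Calabi--Yau threefolds (Theorems~4.3 and~4.5 there). Our aim is
to prove both results more simply. No result of \cite{Davies13} is assumed.

Davies' classification starts from a description of the linear symmetry group of $\cC$
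as $\big((GL_2\times GL_2)/\IC^*\big)\rtimes\IZ_2$, and makes a separate calculation in
coordinates for each component. A further calculation, using a parametrisation of the
link, finds the lens spaces. We need none of these. Once $\cC$ is written as the null
cone of complexified $\IR^4$, the hyperconifold condition for rotations says just that
they act freely on $S^3$, and the only other possibility is $\ii$ times a reflection.
The determinant calculation which begins this argument also appears in work of
Dramburg, Meynet and Sangiovanni \cite[Section~2]{DMS}, who study the subgroups of
$SO(4)$ and leave the remaining, `twisted', groups aside. Quotients of the conifold
associated with spherical three-manifolds are also familiar from Chern--Simons theory
\cite{BGST,BorotBrini}.

The resolution in \cite{Davies13} is a sequence of $n-1$ star subdivisions, which
carries a relatively ample exceptional divisor. It is glued into the compact threefold
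as an algebraic space, and projectivity is deduced from the relative Nakai--Moishezon
criterion for such spaces. A similar induction was used earlier by van Coevering
\cite[Proposition~3.13]{vC} for general non-terminal Gorenstein toric cones in
dimension three; see also \cite{Dais,Sato} for toric crepant resolutions. We replace
these steps by a single blow-up, whose charts are copies of $\IC^3$. The idea of using
a centre supported at the singular point to guarantee projectivity comes from the
$\IZ_2$ case in \cite{Davies09}. Our choice of centre combines two classical devices:
the quadratic heights which produce Delaunay triangulations \cite{ES}, and the passage
from heights to monomial ideals \cite{KKMS}.

Section~\ref{sec:conifold} puts the relevant symmetries into a real form, and
Section~\ref{sec:classification} contains the classification. The resolutions are
constructed in Section~\ref{sec:resolution} and illustrated in
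Section~\ref{sec:examples}. Two appendices deal with points not treated in
\cite{Davies13}: non-linear actions, and the resolution of the exceptional
hyperconifold.

\subsubsection*{Notation}

Throughout, $n\geq2$ and $\zeta=e^{2\pi\ii/n}$. The groups $O(4)$ and $SO(4)$ are the
real ones, and a reflection is always a reflection in a hyperplane. A singular
projective threefold is denoted by $X_0$, and its resolution by $\pi:\Xh\to X_0$.

\section{The conifold and its symmetries} \label{sec:conifold}

The substitution
\begin{equation} \label{eq:coords}
  y_1=x_1+\ii x_2~,\quad y_2=x_3+\ii x_4~,\quad
  y_3=-x_3+\ii x_4~,\quad y_4=x_1-\ii x_2
\end{equation}
turns the equation of $\cC$ into
\begin{equation*}
  p:=y_1y_4-y_2y_3=x_1^2+x_2^2+x_3^2+x_4^2=0~.
\end{equation*}
The canonical sheaf of $\cC$ is generated by the residue $\Omega$ of
$dx_1\wedge\ldots\wedge dx_4/p$.

As in \cite{Davies13}, we take $G$ to act linearly. Appendix~\ref{app:linear} shows
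that this loses no singularities. Each $g\in G$ then multiplies $p$ by a scalar
$\lambda(g)$, and $\Omega$ by $\det g/\lambda(g)$. For an action which is free away from
the origin, the quotient is Gorenstein exactly when
\begin{equation} \label{eq:gorenstein}
  \det g=\lambda(g)\quad\text{for all } g\in G~.
\end{equation}
Indeed, $\cC/G$ is Cohen--Macaulay, as a finite quotient of a hypersurface. A local
generator of its canonical sheaf is the same thing as an invariant form $f\Omega$ with
$f(0)\neq0$, and evaluating at the origin shows that such a form exists only if $\Omega$
is itself invariant.

\begin{lemma} \label{lem:real}
Let $G$ be a finite linear group satisfying \eqref{eq:gorenstein}. After a linear change
of coordinates preserving $p$, each $g\in G$ either lies in $SO(4)$, or equals $\ii r$
with $r\in O(4)$ and $\det r=-1$.
\end{lemma}

\begin{proof}
Taking determinants in $g^Tg=\lambda\cdot 1$ gives $\lambda^2=\lambda^4$, so
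$\det g=\lambda=\pm1$. This is the assertion, except that the orthogonal matrices may
be complex.

To make them real, choose a Euclidean metric on $\IC^4=\IR^8$ invariant under $G$ and
$\ii$, and diagonalise the non-degenerate form $\re p$ with respect to it. The sum $V$ of
the positive eigenspaces is preserved by all of our orthogonal matrices. Since $\ii$
changes the sign of $p$, the sum of the negative eigenspaces is $\ii V$. Hence
$\IC^4=V\oplus\ii V$, and $\re(\ii\,u^Tw)=0$ for $u,w\in V$. So $p$ is real and positive
definite on $V$, and a $p$-orthonormal basis of $V$ gives the required coordinates.
\end{proof}

\section{The hyperconifold singularities} \label{sec:classification}

\subsection{Classification}

\begin{theorem} \label{th:classification}
Up to a change of coordinates, the groups which give hyperconifolds are exactly
\begin{enumerate}
  \item the non-trivial finite subgroups of $SO(4)$ which act freely on $S^3$;
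  \item the exceptional group $\IZ_4$, generated by $\ii\,\diag(1,1,1,-1)$.
\end{enumerate}
In particular, apart from the exception, the $\IZ_n$-hyperconifolds are the quotients
$\cC_{n,k}$ of $\cC$ by
\begin{equation} \label{eq:action}
  (y_1,y_2,y_3,y_4)\mapsto(\zeta y_1,\zeta^ky_2,\zeta^{-k}y_3,\zeta^{-1}y_4)~,
  \qquad \gcd(k,n)=1~,
\end{equation}
and $\cC_{n,k}\cong\cC_{n,k'}$ whenever $k'\equiv\pm k^{\pm1}\bmod n$.
\end{theorem}

\begin{proof}
The listed groups satisfy \eqref{eq:gorenstein}, and none of their non-trivial elements
has eigenvalue $1$, so they give hyperconifolds.

Conversely, let $\cC/G$ be a hyperconifold, and use the coordinates of
Lemma~\ref{lem:real}. A quadratic form in two complex variables has a non-trivial zero,
so every two-dimensional subspace of $\IC^4$ meets $\cC\setminus\{0\}$. Therefore
\begin{equation} \label{eq:plane}
  \text{an element of $G$ which fixes a plane pointwise is the identity.} \tag{$*$}
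\end{equation}
The fixed space of an element of $SO(4)$ has even dimension. So by \eqref{eq:plane}, no
non-trivial element of $G\cap SO(4)$ has eigenvalue $1$. If $G\subset SO(4)$, we are in
the first case.

Otherwise, take any $g=\ii r\in G$ with $\det r=-1$. Such an $r$ has both $1$ and $-1$ as
eigenvalues, so $g^2=-r^2$ acts as $-1$ on a plane, and $g^4=1$ by \eqref{eq:plane}. Then
$g^2$ is an involution in $G\cap SO(4)$, with no eigenvalue $1$, so $g^2=-1$. Thus $r^2=1$,
and one of $\pm r$ is a reflection. If $g'$ is any element of $G$ outside $SO(4)$, it
follows that one of the elements $\pm gg'\in G$ is a product of two reflections. This fixes
a plane, so $g'=\pm g^{-1}$ by \eqref{eq:plane}. The elements outside $SO(4)$ make up half
of $G$, so $G=\{\pm1,\pm\ii r\}$, which is the second case.

Finally, a generator of $\IZ_n\subset SO(4)$ rotates two orthogonal planes, and the action
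on $S^3$ is free exactly when both rotations have order $n$. Some generator then has angles
$2\pi/n$ and $2\pi k/n$, which by \eqref{eq:coords} is the action \eqref{eq:action}.
Reversing the orientation of the second plane replaces $k$ by $-k$. Exchanging the planes,
and choosing the generator again, replaces $k$ by $k^{-1}$.
\end{proof}

The exceptional generator is written in \cite{Davies13} as
$y\mapsto(\ii y_1,y_3,-y_2,\ii y_4)$. This is $\ii$ times the reflection
$y\mapsto(y_1,-\ii y_3,\ii y_2,y_4)$, so the two descriptions agree.

\subsection{Lens spaces}

The topology can now be read off. The vanishing cycle of the smoothing $p=\epsilon$, for
$\epsilon>0$, is its sphere of real points. In the first case of the theorem, $G$ acts freely
on this smoothing, and the vanishing cycle of the quotient is $S^3/G$. For $\cC_{n,k}$ this
is the lens space $L(n,k)$, by definition.

\begin{corollary}
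The singularities $\cC_{n,k}$ and $\cC_{n',k'}$ are isomorphic if and only if $L(n,k)$ and
$L(n',k')$ are homeomorphic.
\end{corollary}

\begin{proof}
The lens spaces are homeomorphic if and only if $n=n'$ and $k'\equiv\pm k^{\pm1}\bmod n$
\cite{Reidemeister,Brody}, so we must show that an isomorphism of germs forces these
conditions. A point $u+\ii w$, with $u,w$ real, lies on $\cC$ when $|u|=|w|$ and $u\perp w$.
The link of $\cC$ is thus the unit tangent bundle $S^3\times S^2$ of $S^3$, which is simply
connected. An isomorphism of the quotient germs therefore lifts to the punctured germ of
$\cC$, and extends over the origin by normality. Its derivative there conjugates one group
to the other. Hence $n=n'$, and for some $j$ the lists of eigenvalues
$(\zeta^{\pm1},\zeta^{\pm k'})$ and $(\zeta^{\pm j},\zeta^{\pm jk})$ agree up to order. Either
$j\equiv\pm1$ and $k'\equiv\pm k$, or $jk\equiv\pm1$ and $k'\equiv\pm j$.
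\end{proof}

\section{Projective crepant resolutions} \label{sec:resolution}

\subsection{The local blow-up}

We begin by describing the functions on $\cC_{n,k}$. Let
\begin{equation*}
  \Lambda=\{(a,b)\in\IZ^2 : b\equiv ka \bmod n\}~,\qquad
  P=[0,n]^2~,\qquad A=P\cap\Lambda~.
\end{equation*}
Since $\gcd(k,n)=1$, any vector of $\Lambda$ along a coordinate axis lies in $n\IZ^2$. In
particular, the only points of $A$ on the boundary of $P$ are the four corners.

Assign to $y_1,y_2,y_3,y_4$ the affine functions
\begin{equation} \label{eq:weights}
  a/n~,\quad b/n~,\quad 1-b/n~,\quad 1-a/n~,
\end{equation}
and let products correspond to sums. This identifies the Laurent monomials on $\cC$ with
the affine functions $\ell$ which are integral on $n\IZ^2$. We write $\chi^\ell$ for the
monomial, so that $\chi^1=y_1y_4=y_2y_3$. Under \eqref{eq:action}, $\chi^\ell$ is multiplied
by $e^{2\pi\ii\,\ell(1,k)}$. It is therefore invariant exactly when $\ell$ belongs to the
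lattice $M$ of affine functions which are integral on $\Lambda$. It can be written without
negative exponents exactly when $\ell\geq0$ on $P$, as one sees by expanding $\ell$ about a
corner where it is smallest. So the coordinate ring $R$ of $\cC_{n,k}$ is spanned by the
$\chi^\ell$ with $\ell\in M$ and $\ell\geq0$ on $P$.

Up to a constant factor, $\Omega$ is $dy_1\wedge dy_2\wedge dy_3/y_1$, which equals
$\chi^1\,d\log y_1\wedge d\log y_2\wedge d\log y_3$. For any basis $e_1,e_2,e_3$ of $M$ we
therefore have
\begin{equation} \label{eq:Omega}
  \Omega=c\,\chi^1\,d\log\chi^{e_1}\wedge d\log\chi^{e_2}\wedge d\log\chi^{e_3}~,
  \qquad c\in\IC^*~.
\end{equation}

Now consider the strictly concave function
\begin{equation*}
  h(a,b)=n^2\,a(n-a)+b(n-b)~.
\end{equation*}
Let $\Delta$ be the polyhedron of real affine functions $\ell$ such that $\ell\geq h$ on
$A$, and let $I\subset R$ be the ideal spanned by the $\chi^\ell$ with $\ell\in\Delta\cap M$.

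\begin{theorem} \label{th:local}
The ideal $I$ vanishes only at the singular point, and its blow-up is a projective crepant
resolution of $\cC_{n,k}$.
\end{theorem}

The function $h$ was chosen to make the following lemma hold.

\begin{lemma} \label{lem:vertex}
If $\ell$ is a vertex of $\Delta$, then $T=\{v\in A:\ell(v)=h(v)\}$ consists of exactly
three points, and these form an affine basis of $\Lambda$.
\end{lemma}

\begin{proof}
A vertex requires at least three equalities, so $|T|\geq3$. The strictly convex function
$\ell-h$ is negative at every non-trivial convex combination of points of $T$, so no such
combination lies in $A$. Any three points of $T$ therefore span a non-degenerate triangle
containing no other point of $\Lambda$. By Pick's formula they form an affine basis.

Suppose that $T$ contains four points. The barycentric coordinates of one with respect to
the others are ratios of signed areas of such triangles, so they are $\pm1$. They sum to
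$1$, so the points form a parallelogram $v,\,v+u,\,v+w,\,v+u+w$, where $u,w$ is a basis of
$\Lambda$. As $h$ agrees with an affine function at these points,
\begin{equation*}
  0=h(v+u)+h(v+w)-h(v)-h(v+u+w)=2\,(n^2u_1w_1+u_2w_2)~.
\end{equation*}
The parallelogram lies in $P$, so $|u_2|+|w_2|\leq n$ and $|u_2w_2|<n^2$. It follows that
$u_1w_1=u_2w_2=0$. Then $u$ and $w$ lie along the axes, so $\Lambda=n\IZ^2$. This is
impossible, because $(1,k)\in\Lambda$ and $n\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
The functions \eqref{eq:weights} are positive inside $P$, and $h$ vanishes at the corners.
So $I$ contains a power of each $y_i$, and vanishes only at the origin.

Let $\ell$ be a vertex of $\Delta$, and let $e_1,e_2,e_3$ be the barycentric coordinates
of its triangle $T=\{v_1,v_2,v_3\}$. By the lemma they form a basis of $M$, and
$\ell=\sum h(v_i)e_i$ lies in $M$. The inequalities at the other points of $A$ are strict,
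so $\Delta$ has an edge leaving $\ell$ in each direction $e_i$. This edge is unbounded, or
ends at another vertex, which also lies in $M$. In either case $\ell+e_i\in\Delta$.

The chart of the blow-up belonging to $\chi^\ell$ has coordinate ring $R[I/\chi^\ell]$. We
have just seen that this contains each $z_i:=\chi^{e_i}$. On the other hand, the exponents
of all its monomials are non-negative on $T$, and so are non-negative integer combinations
of the $e_i$. Hence
\begin{equation*}
  R[I/\chi^\ell]=\IC[z_1,z_2,z_3]~.
\end{equation*}
Since $e_1+e_2+e_3=1$, equation \eqref{eq:Omega} becomes
$\Omega=c\,dz_1\wedge dz_2\wedge dz_3$. The blow-up is thus smooth and crepant on this chart.

It remains to see that these charts cover it. Any $m\in\Delta\cap M$ is a rational convex
combination of vertices, plus a function which is non-negative on $P$. Clearing
denominators, some power $(\chi^m)^d$ is an element of $R$ times a product of $d$ vertex
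monomials. The chart of $\chi^m$ is therefore contained in the chart of a vertex.
\end{proof}

\subsection{Compact threefolds}

\begin{theorem} \label{th:global}
Let $X_0$ be a projective threefold, each of whose singular points is analytically
isomorphic to that of some $\cC_{n,k}$. Then $X_0$ has a projective crepant resolution
$\pi:\Xh\to X_0$. If $X_0$ is Calabi--Yau, then so is $\Xh$.
\end{theorem}

\begin{proof}
At each singular point, Theorem~\ref{th:local} gives an ideal of the analytic local ring
which contains a power $\fm^N$ of the maximal ideal. The analytic and algebraic local rings
agree modulo $\fm^N$, so these ideals define a finite subscheme of $X_0$. Let $\Xh$ be its
blow-up. This is projective, like any blow-up of a projective variety. Blowing up commutes
with passing to the analytic space, so $\Xh$ is smooth and $\pi$ is crepant by
Theorem~\ref{th:local}.

If $K_{X_0}$ is trivial, then so is $K_{\Xh}$. The Grauert--Riemenschneider theorem,
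$R^i\pi_*\omega_{\Xh}=0$ for $i>0$, and the normality of $X_0$ then give
$H^i(\Xh,\cO)=H^i(X_0,\cO)$, so the vanishing of these groups for $i=1,2$ is preserved too.
\end{proof}

The statement in \cite{Davies13} is the case of a factorial Calabi--Yau threefold with one
singular point, although the proof given there does not depend on factoriality either.

\section{Examples} \label{sec:examples}

\begin{example}[$\cC_{3,1}$]
The interior points of $A$ are $(1,1)$ and $(2,2)$, both of height $20$. The six triangles
are obtained by joining the four lattice points on the diagonal of $P$ to $(3,0)$ and
$(0,3)$. The vertices of $\Delta$ give the twentieth powers of
$y_1^3,\,y_2^3,\,y_3^3,\,y_4^3,\,y_1y_3$ and $y_2y_4$. Of the two crepant resolutions of
$\cC_{3,1}$ compared in \cite{Davies13}, this is the one whose two exceptional surfaces meet.
\end{example}

\begin{example}[$\cC_{5,2}$]
This is the singularity of Example~\ref{ex:quintic}. The interior points $(1,2)$, $(2,4)$,
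$(3,1)$ and $(4,3)$ form a square. The symmetric function $a(5-a)+b(5-b)$ takes the value
$10$ at all four, so it would leave this square undivided, and a node unresolved. The
values of $h$ are $106$, $154$, $154$ and $106$, and they divide the square along the diagonal
from $(2,4)$ to $(3,1)$. This shows the purpose of the factor $n^2$.
\end{example}

\appendix

\section{Non-linear actions} \label{app:linear}

The following is a standard combination of Cartan's linearisation argument \cite{Cartan}
with the equivariant Morse lemma. We include the proof for completeness.

\begin{lemma}
Every holomorphic action of a finite group $G$ on the germ $(\cC,0)$ is conjugate to a
linear one.
\end{lemma}

\begin{proof}
Averaging gives an equivariant splitting of $\fm\to\fm/\fm^2$, and hence an embedding of
the germ in $\IC^4$ for which $G$ acts linearly. The ideal of the image is principal and
$G$-stable. Averaging again gives a generator $f$ with $f\circ g=\lambda(g)f$, for scalars
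$\lambda(g)$. By Taylor's formula $f(x)=B_x(x,x)$, where
\begin{equation*}
  B_x=\int_0^1(1-t)\,D^2f(tx)\,dt~,\qquad B_{gx}(gu,gw)=\lambda(g)B_x(u,w)~.
\end{equation*}
The form $B_0$ is non-degenerate, since the singularity is a node, so we can write
$B_x(u,w)=B_0(S(x)u,w)$. Here $S(x)$ is self-adjoint for $B_0$, with $S(0)=1$ and
$S(gx)=gS(x)g^{-1}$. Define $\phi(x)=S(x)^{1/2}x$ by the binomial series. Then $\phi$ is an
equivariant change of coordinates near the origin, and $f=B_0(\phi,\phi)$. A linear change
of coordinates takes this quadratic form to $p$.
\end{proof}

\section{Resolving the exceptional hyperconifold} \label{app:exception}

\begin{lemma}
Theorem~\ref{th:global} remains true if $X_0$ is also allowed to contain exceptional
hyperconifold singularities.
\end{lemma}

\begin{proof}
The functions on $\cC$ invariant under $\diag(\ii,\ii,\ii,-\ii)$ are spanned by those of the
form $f_{4j}$ and $x_4f_{4j+1}$, where $f_d$ is a form of degree $d$ in $x_1,x_2,x_3$. Blow up
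the ideal generated by the quartics $f_4$, which vanishes only at the origin. The charts of
$x_1^4$, $x_2^4$ and $x_3^4$ cover the result, and are permuted by symmetry. The coordinate
ring of the first is generated by $s=x_2/x_1$, $t=x_3/x_1$, $a=x_1^4$ and $b=x_1x_4$, and this
chart is the hypersurface
\begin{equation*}
  b^2+a(1+s^2+t^2)=0~.
\end{equation*}
On it, $\Omega$ is a constant multiple of $da\wedge ds\wedge dt/b$, which generates the
canonical sheaf, so the blow-up is crepant. The singular locus is the smooth curve
$a=b=1+s^2+t^2=0$. Along this curve the hypersurface is locally the product of a disc with
an $A_1$ surface singularity, so blowing up the curve gives a crepant resolution.

The first centre defines a finite subscheme of $X_0$, which we add to the one used for
Theorem~\ref{th:global}. The second centre is the reduced singular locus of the resulting
projective variety. Both blow-ups are therefore projective.
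\end{proof}

\end{document}
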